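\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Diffmu}{\mathrm{Diff}_{\mu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tcut}{t_{\mathrm{cut}}}
\newcommand{\tconj}{t_{\mathrm{conj}}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cut points and curvature for the three-dimensional Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a solution of the 3D Euler equation, viewed as a geodesic in the volumorphism group, stops minimizing the action among uniformly nearby paths. This happens exactly when the linear ODE driven by the pressure Hessian first has a conjugate point along some particle trajectory. We deduce analogues of the theorems of Myers and Hopf for arbitrary time-dependent flows. In a convex domain, every nonzero solution stops being locally minimizing within a time that depends only on its mean speed and the diameter. Under nonnegative Ricci curvature, an eternal solution that is always locally minimizing has constant pressure. For planar and swirl-free flows the cut time is the first conjugate time of the group, but an explicit example shows that it can be strictly smaller, which corrects a published criterion. We also give consequences for blowup.
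\end{abstract}

\maketitle

\section{Introduction}

Solutions of the three-dimensional Euler equation are now known to form singularities. This was shown by Elgindi~\cite{elgindi} for $C^{1,\alpha}$ data, by Chen-Hou~\cite{chenhou} for smooth data in the boundary scenario of Luo-Hou~\cite{luohou}, and recently for smooth data in the interior~\cite{openai,zheng,SWZ,BCH}. Much less is known about the role of the Riemannian geometry found by Arnold~\cite{arnold}. Preston~\cite{prestonblowup} and Preston-Sarria~\cite{PS} proposed to divide singularities into two types: those of positive curvature, where the geodesic fails to minimize on a sequence of intervals accumulating at the blowup time, and those of negative curvature. Their theorems assume that the vorticity blows up along a single trajectory. Behind this proposal lies a more basic question, raised by Arnold: which fluid motions stop minimizing, and when? Conjugate points have been found along many particular flows, most of them steady~\cite{misiolekconj,EMP,prestonfirst,DMSY,LTY,LBP}. Here we answer the question, for minimization among uniformly nearby paths, along every smooth flow.

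Let $M$ be a compact connected oriented Riemannian $3$-manifold with volume $\mu$. Its boundary is smooth and may be empty. With $\nu$ the outer normal, we call the boundary convex if $\II(X,X)=\langle\nabla_X\nu,X\rangle\ge0$ for all tangent $X$. The main examples are the flat torus $\mathbb{T}^3$, convex domains in $\R^3$, and the solid torus $D\times S^1$ of \cite{PS}, where $D$ is the unit disc. We consider smooth solutions of
\begin{equation}\label{euler}
U_t+\nabla_UU=-\nabla P,\qquad \diver U=0,\qquad \langle U,\nu\rangle|_{\partial M}=0 .
\end{equation}
The flow $\eta$ of $U$, with $\eta(0)=\id$, is a geodesic in the group $\Diffmu(M)$ of volumorphisms, that is, a critical point of the action
$$E(\eta)=\tfrac12\int_{t_1}^{t_2}\!\!\int_M|\partial_t\eta|^2\,d\mu\,dt .$$
A \emph{competitor} is a smooth path $\tilde\eta$ in $\Diffmu(M)$ that agrees with $\eta$ at times $t_1$ and $t_2$. We say that $\eta$ is \emph{locally minimizing} on $[t_1,t_2]$ if there is an $\varepsilon>0$ such that $E(\tilde\eta)\ge E(\eta)$ for every competitor with $\sup_{t,x}\dist(\tilde\eta(t,x),\eta(t,x))<\varepsilon$. Since $\eta$ has constant speed, a competitor with smaller action is also shorter.

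Our first result is a Myers theorem for ideal fluids. We write $\overline{U}$ for the root mean square of $|U|$ over $M$. For an axisymmetric flow we write $\overline{\Gamma}$ for that of the circulation $\Gamma=r\langle U,e_\theta\rangle$. Both are constant in time.

\begin{theorem}\label{myers}
Suppose $\eta$ is locally minimizing on an interval of length $T$.
\begin{itemize}
\item If $M\subset\R^3$ is convex and lies in a ball of radius $R$, then $T\,\overline{U}\le 2\sqrt3\,\pi R$.
\item If $\Ric\ge k>0$ and $\partial M$ is convex, then $T\,\overline{U}\le\pi\sqrt{3/k}$.
\item If $M=D\times S^1$ and $U$ is axisymmetric, then $T\,\overline{\Gamma}\le\sqrt6\,\pi$.
\end{itemize}
\end{theorem}

No derivative of $U$ enters these bounds, and nothing is assumed about the pressure. The first is optimal up to a factor less than $6$, as the rigid rotation of a ball shows. Shnirelman~\cite{shnirelman85,shnirelman94} proved that the volumorphism group of the cube has finite diameter, and that long geodesics can be shortened by paths close to them in the $L^2$ sense. Such a path may send a small amount of fluid far away, whereas here every particle must stay near its own trajectory.

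When the curvature is only nonnegative there are geodesics that always minimize locally. They can be described completely, in the spirit of Hopf's theorem on tori without conjugate points~\cite{hopf}.

\begin{theorem}\label{hopfthm}
Suppose $\Ric\ge0$ and $\partial M$ is convex, and let $U$ be a solution of \eqref{euler} defined for all $t\in\R$. Then $\eta$ is locally minimizing on every interval if and only if $\nabla P\equiv0$ and $R(\cdot,U)U\equiv0$. On $\mathbb{T}^3$ these are the flows of constant pressure, and on $D\times S^1$ they are the parallel flows $U=w(x,y)e_z$.
\end{theorem}

Both theorems rest on a criterion that involves one trajectory at a time. Put $\K=\nabla^2P+R(\cdot,U)U$. Along the trajectory $t\mapsto\eta(t,x)$, consider the Jacobi equation and its index form
\begin{equation}\label{localindex}
\frac{D^2y}{dt^2}+\K y=0,\qquad I_x=\int_{t_1}^{t_2}\Big|\frac{Dy}{dt}\Big|^2-\langle\K y,y\rangle\,dt ,
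\end{equation}
where $I_x$ is defined on $H^1$ fields $y$ that vanish at $t_1$ and $t_2$.

\begin{theorem}\label{criterion}
Let $M$ be arbitrary.
\begin{itemize}
\item If $I_x$ is positive definite for every $x\in M$, then $\eta$ is locally minimizing on $[t_1,t_2]$.
\item If some $I_x$ takes a negative value, then $\eta$ is not locally minimizing on $[t_1,t_2]$. The action can be lowered by moving only the particles that start in an arbitrarily small neighborhood of $x$.
\end{itemize}
\end{theorem}

Let the \emph{cut time} $\tcut$ be the supremum of the $t$ for which $\eta$ is locally minimizing on $[0,t]$. By Theorem~\ref{criterion}, it is the earliest conjugate time of the ODE \eqref{localindex} over all trajectories. The first half of the theorem is a local form of Brenier's argument~\cite{brenier89}; see also \cite{DHM}. For global minimizers among generalized flows, Ambrosio-Figalli~\cite{AF} gave necessary and sufficient conditions in terms of single trajectories. The new part is the second half. It requires a closed loop of smooth volumorphisms that carries one small parcel along a prescribed curve and barely disturbs the rest of the fluid.

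In finite dimensions, a geodesic stops minimizing locally at its first conjugate point. Let $\tconj$ be the first conjugate time of $\eta$ in $\Diffmu(M)$, defined precisely in Section~\ref{background}. Call $U$ \emph{planar} if $M=\Sigma\times S^1$ and $U$ is the lift of a flow on the surface $\Sigma$.

\begin{theorem}\label{conjugate}
We always have $\tcut\le\tconj$. Equality holds if $U$ is planar, and also if $U$ is axisymmetric without swirl in a solid of revolution in $\R^3$ or in $D\times S^1$. On the other hand, the solution
\begin{equation}\label{example}
U=(-y,\;x,\;x\cos t+y\sin t),\qquad P=\tfrac12(x^2+y^2)
\end{equation}
on $D\times S^1$ has $\tcut=\pi<\tconj$.
\end{theorem}

For planar and swirl-free flows, Theorems~\ref{myers} and \ref{hopfthm} therefore produce conjugate points in the usual sense. For instance, every Euler flow on $\mathbb{T}^2$ with nonconstant pressure, steady or not, has conjugate points in $\Diffmu(\mathbb{T}^3)$.

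The example bears on the criterion of \cite{prestonfirst}. As stated in \cite[Theorem~4.1]{PS}, it says that a negative value of one $I_x$ forces a conjugate point, and hence a loss of minimality. By \eqref{example} the first conclusion is false in general, while Theorem~\ref{criterion} shows that the second is true. The first conclusion does hold when $D\eta^{-1}y$ stays in a fixed plane, which is the only case used for \cite[Theorem~1.4]{PS}.

Finally we return to blowup. By Theorem~\ref{myers}, loss of minimality is a normal feature of fluid motion, so only its accumulation can signal a singularity. Proposition~\ref{core} gives a condition for accumulation that needs no symmetry. Negative curvature, by contrast, is present in every singularity. Let $\mathcal{R}$ be the curvature tensor of $\Diffmu(M)$, let $S$ be the symmetric part of $\nabla U$, and put
$$\kappa(t)=\sup\big\{-\langle\mathcal{R}(U(t),V)V,U(t)\rangle_{L^2}\;:\;V\in T_{\id}\Diffmu(M),\ \|V\|_{L^2}=1\big\}.$$

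\begin{theorem}\label{negative}
We have $|S(t,x)|^2\le3\kappa(t)$ everywhere. If the solution has a finite maximal existence time $T$, then $\int_0^T\sqrt{\kappa(t)}\,dt=\infty$.
\end{theorem}

This gives the conclusion about curvature in \cite[Theorem~1.5]{PS} without any hypothesis on symmetry or on the vorticity. We include it as a complement to the results above; the test fields in its proof are essentially those of Rouchon~\cite{rouchon}.

The paper is organized as follows. In Section~\ref{background} we expand the action particle by particle. In Section~\ref{shortening} we construct the shortening variations and prove Theorems~\ref{criterion} and \ref{conjugate}. In Section~\ref{global} we average the local criterion over the fluid to obtain Theorems~\ref{myers} and \ref{hopfthm}, and then treat blowup. Section~\ref{outlook} describes what remains open.

\section{Background}\label{background}

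We write a field along a trajectory as $y(t)=D\eta(t,x)v(t)$ with $v(t)\in T_xM$, and regard $I_x$ as a form in either $y$ or $v$. The matrix $D\eta$ solves the ODE in \eqref{localindex}. An integration by parts, together with conservation of vorticity, then gives the expression used in \cite{prestonfirst,PS}:
\begin{equation}\label{lagrangianindex}
I_x(v)=\int_{t_1}^{t_2}|D\eta\,\dot v|^2+\langle\omega_0(x)\times v,\dot v\rangle\,dt,\qquad \omega_0=\curl U(0).
\end{equation}
This is a coercive form on $H^1_0$ plus a compact one, and it depends continuously on $x$. So if every $I_x$ is positive definite, then $I_x(v)\ge c\|v\|_{H^1}^2$ with $c>0$ independent of $x$.

Every competitor has the form $\tilde\eta(t)=\eta(t)\circ\varphi_t$, where $\varphi_t$ is a loop in $\Diffmu(M)$ based at the identity. For a path $q(t)$ in $M$ define
$$L(q)=\int_{t_1}^{t_2}\tfrac12\Big|\frac{d}{dt}\eta(t,q(t))\Big|^2-P\big(t,\eta(t,q(t))\big)\,dt ,$$
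and write $L(x)$ for its value on the constant path at $x$.

\begin{proposition}\label{expansion}
For every such loop,
\begin{equation}\label{actiondifference}
E(\eta\circ\varphi)-E(\eta)=\int_M L\big(\varphi_\cdot(x)\big)-L(x)\;d\mu(x).
\end{equation}
In a coordinate chart whose image is a closed ball or half-ball, if $v\in H^1_0$ and the path $x+v$ stays in the chart, then
\begin{equation}\label{taylor}
L(x+v)-L(x)=\tfrac12I_x(v)+O\big(\|v\|_{L^\infty}\|v\|_{H^1}^2\big),
\end{equation}
uniformly in $x$.
\end{proposition}

\begin{proof}
The pressure terms in \eqref{actiondifference} cancel because $\varphi_t$ preserves volume. Each trajectory of $\eta$ obeys Newton's law with potential $P$. Hence each constant path is critical for $L$, with second variation $I_x$; at boundary points this follows by continuity. The integrand of $L$ is a quadratic polynomial in $\dot q$ whose coefficients are smooth in $(t,q)$. Its Taylor remainder is therefore $O(|v|^3+|v|^2|\dot v|+|v||\dot v|^2)$.
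\end{proof}

In particular the index form of the group is
$$\mathcal{I}(V)=\int_M I_x\big(V(\cdot,x)\big)\,d\mu(x),$$
where $V(t)$ is divergence-free, is tangent to $\partial M$, and vanishes at the endpoints. We define $\tconj$ as the supremum of the $t$ for which $\mathcal{I}(V)\ge c\iint|\partial_tV|^2$ on $[0,t]$ for some $c>0$. This is the first time at which the differential of the exponential map fails to be invertible in $L^2$. No nonzero Jacobi field vanishes twice in $[0,\tconj)$.

We will also use short waves. Near an interior point, choose coordinates in which $\mu$ is Lebesgue measure. Let $\chi$ be a smooth cutoff, $\xi$ a unit vector and $v\perp\xi$. With the Euclidean operations of the chart, the field
\begin{equation}\label{wave}
W_k[v]=k^{-1}\curl\big(\chi(x)\sin(k\,\xi\cdot x)\,v\times\xi\big)=\chi(x)\cos(k\,\xi\cdot x)\,v+O(|v|/k)
\end{equation}
is divergence-free and linear in $v$. The restriction $v\perp\xi$ is what separates conjugate points from cut points.

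\section{Shortening criteria}\label{shortening}

\subsection{Moving a single parcel}

The idea of moving a small part of the fluid independently of the rest comes from the generalized flows of Brenier~\cite{brenier89} and their approximation by Shnirelman~\cite{shnirelman94}. We need a compactly supported version that closes up exactly, and we give a direct construction.

\begin{lemma}\label{parcel}
Let $v\in H^1_0([t_1,t_2];\R^3)$ and $\varepsilon>0$. There are a smooth family $\varphi_t$ of volumorphisms of $\R^3$ and a compact set $K$ of volume $m>0$ with the following properties. Each $\varphi_t$ is the identity outside a fixed ball, $\varphi_{t_1}=\varphi_{t_2}=\id$, and
\begin{equation}\label{parcelestimate}
\int_{t_1}^{t_2}\!\!\int_{\R^3}\big|\partial_t\varphi_t(x)-\mathbf{1}_K(x)\dot v(t)\big|^2\,dx\,dt\le\varepsilon m .
\end{equation}
\end{lemma}

The parcel $K$ will be a thin closed tube along the curve $v$, with almost all of its volume in one slender bulge. We run the tube once around the curve, which leaves a twist in the thin layer surrounding it. To remove the twist we contract the tube toward the bulge, run it backward around the small curve, and undo the contraction.

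\begin{proof}
The set of $v$ for which the lemma holds for all $\varepsilon$ is closed in $H^1$, and the statement is invariant under affine changes of time. Embedded curves are dense among closed curves in $\R^3$. So we may assume that the interval is $[0,1+\tau]$, that $v=\gamma$ on $[0,1]$, and that $v=0$ on $[1,1+\tau]$, where $\gamma\colon\R/\Z\to\R^3$ is a smooth embedding with $\gamma(0)=0$. It suffices to find a loop that is piecewise smooth in $t$. Reparametrizing near the corners makes it smooth and changes the left side of \eqref{parcelestimate} by an arbitrarily small amount.

We will choose, in this order, a number $\lambda_0\in(0,1)$, a smooth function $b>0$ on $\R/\Z$ with $\int b=1$, and the volume $m$. Put
$$d^2=\int_0^1b(\sigma)\dist(\sigma,\Z)^2\,d\sigma .$$
Constants $C$ depend only on $\gamma$, and constants $C_0$ may also depend on $\lambda_0$. The symbols $O$ and $o$ refer to $m\to0$ with $\lambda_0$ and $b$ fixed.

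\smallskip
\emph{Step 1: coordinates.} Choose periodic fields $n_1,n_2$ along $\gamma$ with $\det(\gamma',n_1,n_2)=1$. For small $y\in\R^2$, the map $(\sigma,y)\mapsto\gamma+y_1n_1+y_2n_2$ is an embedding with Jacobian $J>0$. Replacing the coordinate $y_1$ by $\int_0^{y_1}J\,dy_1$ gives a volume-preserving embedding $e$ with $e(\sigma,0)=\gamma(\sigma)$. For $\lambda_0\le\lambda\le1$ the maps
$$e_\lambda(\sigma,y)=\lambda\,e(\sigma,\lambda^{-3/2}y)$$
are also volume-preserving embeddings, and $e_\lambda(\sigma,0)=\lambda\gamma(\sigma)$. Put $\rho=\pi|y|^2$, and fix a tube $\mathcal{T}=\{\rho\le\rho_0\}$ on which all the $e_\lambda$ are defined. The volume of a rotation-invariant subset of $\mathcal{T}$ is its area in the variables $(\sigma,\rho)$. Thus $K_0=\{\rho\le m\,b(\sigma)\}$ has volume $m$.

\smallskip
\emph{Step 2: a traveling bulge.} Let $\beta$ be smooth, equal to $1$ on $[0,\rho_0/3]$ and to $0$ on $[2\rho_0/3,\rho_0]$. The relation
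$$\rho=h(\sigma,\psi):=\psi+m\,(b(\sigma)-1)\,\beta(\psi),\qquad m\le\psi\le\rho_0,$$
has $h_\psi=1+O(m)$ and $h_\sigma=O(m)$. For small $m$ it defines a smooth function $\psi(\sigma,\rho)$ outside $K_0$, with $\psi=m$ on $\partial K_0$. Let $0\le\zeta\le1$ be smooth, with $\zeta(\psi)=0$ for $\psi\le m$ and $\zeta(\psi)=1$ for $\psi\ge m+m^2$. Define $Z=0$ on $K_0$, and
$$Z=\zeta(\psi)\big(\psi_\rho\,\partial_\sigma-\psi_\sigma\,\partial_\rho\big)=\frac{\zeta(\psi)}{h_\psi}\big(\partial_\sigma+h_\sigma\,\partial_\rho\big)$$
elsewhere. This field is smooth and divergence-free, it preserves $\psi$, and it equals $\partial_\sigma$ near $\partial\mathcal{T}$. An orbit on which $\zeta=1$ closes after time $\int_0^1h_\psi\,d\sigma=1$, since $\int b=1$.

Let $Z_t$ be the flow of $Z$, let $\Sigma_t$ be translation by $t$ in $\sigma$, and put $F_t=\Sigma_t\circ Z_{-t}$. Then $F_t$ is the identity near $\partial\mathcal{T}$ and equals $\Sigma_t$ on $K_0$. The map $F_1$ is the identity outside the layer $N=\{m<\psi<m+m^2\}$. For small $m$ this layer has volume $m^2$ and lies in $\{\rho\le2mb\}$.

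We have $\partial_tF_t=(\partial_\sigma-Z)\circ Z_{-t}$ and $|\partial_\rho|^2=1/(4\pi\rho)$. Outside $K_0$ we have $\rho\ge m\min b$. Hence $|\partial_\sigma-Z|^2$ is $O(1)$ on $N$, and is $O(m^2(1+\rho^{-1}))$ outside $K_0\cup N$. It follows that
\begin{equation}\label{ambient}
\int_{\mathcal{T}\setminus K_0}|\partial_tF_t|^2=O\big(m^2\log(1/m)\big)=o(m).
\end{equation}

For $0\le t\le1$ put $\varphi_t=e\circ F_t\circ e^{-1}$, extended by the identity, and let $K=e(K_0)$. A particle $e(\sigma,y)\in K$ has velocity $\gamma'(\sigma+t)+O(\sqrt m)$. Together with \eqref{ambient}, this gives
\begin{equation}\label{firstleg}
\int_0^1\!\!\int_{\R^3}|\partial_t\varphi_t-\mathbf{1}_K\gamma'(t)|^2\,dx\,dt\le m\big(Cd^2+o(1)\big).
\end{equation}

\smallskip
\emph{Step 3: contracting the tube.} The field $V_\lambda=(De_\lambda)^{-1}\partial_\lambda e_\lambda$ on $\mathcal{T}$ is divergence-free and satisfies $|V_\lambda|\le C_0(|\gamma(\sigma)|+|y|)$. The closed $2$-form $\iota_{V_\lambda}\mathrm{vol}$ pulls back to zero on the circle $y=0$. The Poincar\'e lemma for the homotopy $y\mapsto sy$ therefore gives a $1$-form $\alpha_\lambda$, smooth in $\lambda$, with
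$$d\alpha_\lambda=\iota_{V_\lambda}\mathrm{vol},\qquad|\alpha_\lambda|\le C_0\,|y|\,\big(|\gamma(\sigma)|+|y|\big).$$
Let $\vartheta=\vartheta_0\big(\rho/(mb(\sigma))\big)$, where $\vartheta_0$ is a fixed cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For small $m$ we have $|y|\,|d\vartheta|\le C$. Define $\hat V_\lambda$ by $\iota_{\hat V_\lambda}\mathrm{vol}=d(\vartheta\alpha_\lambda)$. This field is divergence-free, equals $V_\lambda$ on $\{\rho\le2mb\}$, vanishes outside $\{\rho\le3mb\}$, and is bounded by $C_0(|\gamma(\sigma)|+|y|)$. Since $\gamma(0)=0$, we get
\begin{equation}\label{contraction}
\|(e_\lambda)_*\hat V_\lambda\|_{L^2}^2\le m\big(C_0d^2+o(1)\big).
\end{equation}

Let $g_\lambda$ be the flow in $\lambda$ of the compactly supported fields $(e_\lambda)_*\hat V_\lambda$, with $g_1=\id$, and write $g=g_{\lambda_0}$. For $x\in\{\rho\le2mb\}$, the curve $\lambda\mapsto e_\lambda(x)$ solves the same ODE, so $g_\lambda\circ e=e_\lambda$ on this set. The set contains the support of $F_1$. Hence
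\begin{equation}\label{conjugation}
g\circ\varphi_1=\big(e_{\lambda_0}\circ F_1\circ e_{\lambda_0}^{-1}\big)\circ g .
\end{equation}

\smallskip
\emph{Step 4: closing the loop.} By \eqref{conjugation}, the following three paths join $\varphi_1$ to the identity:
\begin{itemize}
\item $g_\lambda\circ\varphi_1$, with $\lambda$ going from $1$ to $\lambda_0$;
\item $e_{\lambda_0}\circ F_s\circ e_{\lambda_0}^{-1}\circ g$, with $s$ going from $1$ to $0$;
\item $g_\lambda$, with $\lambda$ going from $\lambda_0$ to $1$.
\end{itemize}
The squared $L^2$ speed of the first and third is bounded by \eqref{contraction}. On the second, the particles coming from $K_0$ have velocity $\lambda_0\gamma'+O(\sqrt m)$ up to sign, and the others are controlled by \eqref{ambient}. So its squared speed is at most $m(C\lambda_0^2+o(1))$.

Traverse each path in time $\tau/3$ and add \eqref{firstleg}. The left side of \eqref{parcelestimate} is then at most
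$$m\Big(Cd^2+\tau^{-1}\big(C\lambda_0^2+C_0d^2\big)+o(1)\Big).$$
We take $\lambda_0$ small, then $b$ so concentrated near $\sigma=0$ that $d$ is small, and finally $m$ small.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{criterion}.}
Suppose every $I_x$ is positive definite, so that $I_x(v)\ge c\|v\|_{H^1}^2$ uniformly in $x$. Cover $M$ by the interiors, relative to $M$, of finitely many charts as in Proposition~\ref{expansion}. If $\tilde\eta=\eta\circ\varphi$ is uniformly close to $\eta$, then each path $\varphi_\cdot(x)$ stays close to $x$ inside one chart. By \eqref{taylor}, the integrand in \eqref{actiondifference} is then nonnegative.

Now suppose $I_{x_0}(v)<0$. By continuity we may assume that $x_0$ is an interior point. Choose coordinates centered at $x_0$ in which $\mu$ is Lebesgue measure. Apply Lemma~\ref{parcel} to $v$, and put $v_x(t)=\varphi_t(x)-x$. Since $I_0$ is a bounded form on $H^1_0$, the estimate \eqref{parcelestimate} and the Cauchy-Schwarz inequality give
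$$\int_{\R^3}I_0(v_x)\,dx\le m\big(I_0(v)+C\sqrt\varepsilon+C\varepsilon\big),$$
where $C$ does not depend on $\varepsilon$. Fix $\varepsilon$ so that the right side is negative. The rescaled loop $\varphi^\delta_t(x)=\delta\varphi_t(x/\delta)$ is supported in a ball of radius $O(\delta)$, and it displaces the point $\delta x$ by $\delta v_x$. By Proposition~\ref{expansion},
$$E(\eta\circ\varphi^\delta)-E(\eta)=\frac{\delta^5}{2}\int_{\R^3}I_0(v_x)\,dx+O(\delta^6),$$
which is negative for small $\delta$.\hfill$\square$

\subsection{Comparison with conjugate points}

The competitors just constructed converge to $\eta$ uniformly and are bounded in $C^1$, but they do not converge in $C^1$. The index form $\mathcal{I}$ therefore need not detect them.

\medskip
\noindent
\textbf{Proof of Theorem \ref{conjugate}.}
Before time $\tcut$ the forms $I_x$ are uniformly coercive, and hence so is $\mathcal{I}$. Thus $\tcut\le\tconj$.

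Suppose $I_{x_0}(v)<0$ at an interior point, and that $v(t)$ stays in a fixed plane, which in coordinates is $\xi^\perp$. Take $\chi$ supported close to $x_0$ in \eqref{wave}. As $k\to\infty$,
$$\mathcal{I}(W_k[v])\to\tfrac12\int\chi^2\,I_x(v)\,dx<0 .$$
To prove $\tcut=\tconj$, it is therefore enough to show that a negative direction of $I_x$ can be chosen in a plane.

For a planar flow, $I_x$ splits into a horizontal part and the nonnegative vertical part $\int\dot y_z^2\,dt$. Since $D\eta$ preserves the horizontal plane, this case follows. For a swirl-free flow we may take $x$ off the axis. The vector $e_\theta$ is parallel along the trajectory, and $I_x$ splits into a meridional part and an angular part. The radius $r(t)$ of the particle satisfies $\ddot r=-P_r$, so the angular part is
$$\int\dot y_\theta^2-\frac{P_r}{r}\,y_\theta^2\,dt=\int r^2\Big(\frac{d}{dt}\frac{y_\theta}{r}\Big)^2dt\ge0 .$$
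Since $D\eta$ preserves the meridional plane, this case follows too.

It remains to treat \eqref{example}. Write $x=(x_h,x_3)$, and let $R_t$ be the rotation of the plane by the angle $t$. The flow is
$$\eta(t,x)=(R_tx_h,\;x_3+tx_1),$$
and its acceleration is $-\nabla P$, so \eqref{euler} holds. Both $D\eta$ and the form $I_x$ are independent of $x$:
$$I(v)=\int|\dot y|^2-|y_h|^2\,dt,\qquad y=(R_tv_h,\;v_3+tv_1).$$
Hence $\tcut=\pi$. On $[0,\pi]$ the form $I$ is nonnegative. Its null vectors are $y=(c\sin t,0)$ with $c\in\R^2$, that is,
$$v(t)=\sin t\,\big(R_{-t}c,\;-t\,(R_{-t}c)_1\big).$$
If $c\ne0$, the three components of $v$ are linearly independent functions of $t$. So no nonzero null vector lies in a plane through the origin.

We claim that there is a $c_0>0$ such that
\begin{equation}\label{planarcoercive}
I(v)\ge c_0\int_0^\pi|\dot v|^2\,dt\qquad\text{whenever $v\perp\xi$ for some constant $\xi\ne0$.}
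\end{equation}
Otherwise there are unit vectors $\xi_j\to\xi$ and paths $v_j\perp\xi_j$ with $\int|\dot v_j|^2=1$ and $I(v_j)\to0$. A subsequence converges weakly in $H^1$, and uniformly, to some $v\perp\xi$ with $I(v)\le0$. The integrals $\int|\dot y_j|^2=I(v_j)+\int|y_{j,h}|^2$ are bounded below by a positive constant, so $v\ne0$. This contradicts the previous paragraph. Rescaling time preserves the condition $v\perp\xi$ and changes the coefficients of $I$ continuously. Hence \eqref{planarcoercive} holds, with a smaller constant, on $[0,T]$ for some $T>\pi$.

Now let $V$ be an admissible field for $\mathcal{I}$ on $[0,T]$. Since $V(t)$ is tangent to the boundary, its extension by zero to $\R^2\times S^1$ is weakly divergence-free. Its Fourier transform therefore satisfies $\hat V(t,\xi)\perp\xi$. The coefficients of $I$ do not depend on $x$, so Plancherel's theorem expresses $\mathcal{I}(V)$ as the integral over $\xi$ of $I(\operatorname{Re}\hat V)+I(\operatorname{Im}\hat V)$. By \eqref{planarcoercive}, $\mathcal{I}$ is coercive on $[0,T]$. Hence $\tconj\ge T>\pi$.\hfill$\square$

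\section{Global geometry of the Euler equation}\label{global}

\subsection{Averaging over the fluid}

Hopf's method is to integrate a consequence of the Jacobi equation over phase space; Bialy-Polterovich~\cite{BP} applied it to Newton's equation with a periodic potential. We have information on only a three-parameter family of trajectories, but incompressibility takes the place of Liouville's theorem. The pressure then drops out, because $\Delta P$ is a divergence. A related estimate for the pressure of globally minimizing generalized flows is due to Brenier~\cite{brenier99}.

\begin{proposition}\label{average}
Suppose $\eta$ is locally minimizing on $[t_1,t_1+T]$, and put $f(t)=\sin(\pi(t-t_1)/T)$. Let $\chi$ be a Lipschitz function on $M$ with $\chi^2\in C^{1,1}$, and put
$$B=\chi^2\Ric-\nabla^2(\chi^2)-3\,d\chi\otimes d\chi .$$
Then
\begin{equation}\label{averaged}
\frac2T\int_{t_1}^{t_1+T}f^2\Big(\int_MB(U,U)\,d\mu+\int_{\partial M}\chi^2\II(U,U)\Big)\,dt\le\frac{3\pi^2}{T^2}\int_M\chi^2\,d\mu .
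\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{criterion}, every $I_x$ is nonnegative. Let $E_1,E_2,E_3$ be a parallel orthonormal frame along a trajectory. Sum $I_x$ over the three fields $y=f\,(\chi\circ\eta)\,E_i$, and integrate in $x$. Since $\eta$ preserves volume, this gives
\begin{align*}
\iint f^2\chi^2\big(\Delta P+\Ric(U,U)\big)&\le3\iint\big(\dot f\chi+f\,d\chi(U)\big)^2\\
&=3\iint\dot f^2\chi^2+f^2\,d\chi(U)^2 .
\end{align*}
The cross term vanishes because $\int_MU(\chi^2)\,d\mu=0$.

On the boundary, \eqref{euler} gives $\partial_\nu P=\II(U,U)$. Moreover $U_t$ is orthogonal to gradients. Therefore
\begin{equation}\label{virial}
\begin{split}
\int_M\chi^2\Delta P\,d\mu&=\int_{\partial M}\chi^2\II(U,U)+\int_M\langle\nabla(\chi^2),\nabla_UU\rangle\,d\mu\\
&=\int_{\partial M}\chi^2\II(U,U)-\int_M\nabla^2(\chi^2)(U,U)\,d\mu .
\end{split}
\end{equation}
Combining these formulas with $\int\dot f^2\,dt=\pi^2/(2T)$ gives \eqref{averaged}.
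\end{proof}

\noindent
\textbf{Proof of Theorem \ref{myers}.}
In all three cases the boundary term in \eqref{averaged} is nonnegative, and $\frac2T\int f^2\,dt=1$.

For a convex domain in the ball $|x|\le R$, take $\chi^2=2R^2-\frac12|x|^2$. Then $-\nabla^2(\chi^2)$ is the identity, and $3|d\chi|^2=3|x|^2/(4\chi^2)\le\frac12$. So $B(U,U)\ge\frac12|U|^2$, and \eqref{averaged} gives $\frac12\overline{U}^2\le6\pi^2R^2/T^2$.

If $\Ric\ge k$, take $\chi=1$ to get $k\,\overline{U}^2\le3\pi^2/T^2$.

On the solid torus take $\chi^2=2-\frac12r^2$. The same computation gives
$$B(U,U)\ge\tfrac12\langle U,e_r\rangle^2+\langle U,e_\theta\rangle^2\ge\Gamma^2 .$$
Since $\Gamma$ is transported by the flow, we obtain $\overline{\Gamma}^2\le6\pi^2/T^2$.\hfill$\square$

\medskip
\noindent
\textbf{Proof of Theorem \ref{hopfthm}.}
If $\nabla P=0$ and $R(\cdot,U)U=0$, then $\K=0$ and every $I_x$ is positive definite, so Theorem~\ref{criterion} applies.

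Conversely, suppose $\eta$ is locally minimizing on every interval $[-n,n]$. Put $f_n(t)=\cos(\pi t/2n)$ and $q_n(x)=\sum_iI_x(f_nE_i)$, where the index forms are taken on $[-n,n]$. Each term of the sum is nonnegative. By \eqref{virial} with $\chi=1$,
\begin{align*}
\int_Mq_n\,d\mu&=\frac{3\pi^2\mu(M)}{4n}-\int_{-n}^nf_n^2\Big(\int_M\Ric(U,U)\,d\mu+\int_{\partial M}\II(U,U)\Big)dt\\
&\le\frac{3\pi^2\mu(M)}{4n}.
\end{align*}
By Fatou's lemma, $\liminf q_n(x)=0$ for almost every $x$.

Fix such an $x$, and let $y$ be a field along its trajectory with compact support in time. For large $n$, the Cauchy-Schwarz inequality for the nonnegative form $I_x$ gives
$$I_x(f_nE_i,y)^2\le q_n(x)\,I_x(y).$$
As $n\to\infty$, the number $I_x(f_nE_i,y)$ tends to $-\int\langle\K E_i,y\rangle\,dt$, which must therefore vanish. Hence $\K=0$ along almost every trajectory, and so everywhere.

Taking the trace, we get $\Delta P=-\Ric(U,U)\le0$. But $\int_M\Delta P\,d\mu=\int_{\partial M}\II(U,U)\ge0$. Hence $\Delta P=0$ and $\partial_\nu P=0$, so $\nabla P=0$. It follows that $R(\cdot,U)U=\K=0$.

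In $D\times S^1$ the particles then move uniformly along straight lines for all time, so their velocities are vertical. Incompressibility and \eqref{euler} show that $U=w(x,y)e_z$. Conversely, every such flow has constant pressure.\hfill$\square$

\medskip
Convexity cannot be dropped. The flow $U=e_\theta/r$ between two coaxial cylinders, periodic in $z$, has nonconstant pressure and no vorticity. By \eqref{lagrangianindex} and Theorem~\ref{criterion}, it is locally minimizing on every interval.

\subsection{Cut points, curvature and blowup}

Inequality \eqref{averaged} can be localized to any scale. In that form it says that an isolated concentration of energy cannot remain minimizing for many of its own turnover times.

\begin{proposition}\label{core}
Suppose $M$ contains a Euclidean ball $B_r$ of radius $r$ centered at $x_0$, and that $\eta$ is locally minimizing on an interval of length $T$. Then, with $f$ as above,
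\begin{equation}\label{coreestimate}
\frac2T\int f^2\int_{B_r}\Big(1-\frac{6|x-x_0|^2}{r^2}\Big)|U|^2\,dx\,dt\le\frac{8r^5}{T^2}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\chi=(1-s^2)_+$ with $s=|x-x_0|/r$. On the ball we have $B(U,U)\ge4r^{-2}(1-6s^2)|U|^2$, and $\int\chi^2\,dx=32\pi r^3/105$. So \eqref{averaged} gives \eqref{coreestimate} with the constant $8\pi^3/35<8$.
\end{proof}

For example, consider time intervals of lengths $T_n$ that approach a blowup time, and balls of radii $r_n$. Suppose that throughout the $n$th interval the energy in $B_{r_n}$ is at least $v_n^2r_n^3$, and that at least $99$ percent of it lies in $B_{r_n/3}$. If $v_nT_n/r_n\to\infty$, then \eqref{coreestimate} fails for all large $n$. The geodesic can then be shortened on each of these intervals, so the singularity is of positive-curvature type in the sense described in the introduction.

\medskip
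\noindent
\textbf{Proof of Theorem \ref{negative}.}
Let $A=\nabla U$, and let $Q$ be the $L^2$ projection onto gradients. The Gauss-Codazzi formula~\cite{misiolek} reads
$$\langle\mathcal{R}(U,V)V,U\rangle_{L^2}=\int_M\langle\K V,V\rangle\,d\mu-\|Q(AV)\|_{L^2}^2 .$$
Fix an interior point $x_0$ and orthonormal vectors $a,\xi\in T_{x_0}M$. Use coordinates as in \eqref{wave}, chosen so that the metric is Euclidean at $x_0$. Put $V=W_k[a]$ and $g=k^{-1}\chi\sin(k\,\xi\cdot x)$. We have $\|Q(AV)\|\ge|\langle AV,\nabla g\rangle|/\|\nabla g\|$. Let $k\to\infty$, and then shrink the support of $\chi$ to $x_0$. This gives
$$\langle\K a,a\rangle-\langle Aa,\xi\rangle^2\ge-\kappa\qquad\text{at }x_0 .$$

Write $A=S+\Omega$ with $\Omega$ antisymmetric. If $a$ is an eigenvector of $S$, we can choose $\xi$ so that $\langle Aa,\xi\rangle^2=|\Omega a|^2$. Summing over an orthonormal eigenbasis gives $\Tr\K-|\Omega|^2\ge-3\kappa$. On the other hand, the divergence of \eqref{euler} is
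$$\Tr\K=-\Tr A^2=|\Omega|^2-|S|^2 .$$
Hence $|S|^2\le3\kappa$.

Now suppose $\int_0^T\sqrt\kappa\,dt<\infty$ with $T<\infty$. Then $\int_0^T\|S\|_{L^\infty}\,dt<\infty$. Along trajectories the vorticity satisfies $\frac{d}{dt}|\omega|\le|S||\omega|$, so it stays bounded, as in Ponce~\cite{ponce}. Therefore $\int_0^T\|\nabla U\|_{L^\infty}\,dt<\infty$, and the standard $H^s$ energy estimate continues the solution past $T$.\hfill$\square$

\section{Outlook}\label{outlook}

We have neither constructed nor excluded the singularities with even swirl considered in \cite{PS}, in which the vorticity blows up at a fixed point on the axis or on the boundary. We also know of no smooth solution that has been shown to have cut points accumulating at a blowup time. The constructions in \cite{openai,zheng,BCH} rely on upper bounds for the pressure Hessian, and such a bound makes every $I_x$ positive on short intervals. A singularity of positive-curvature type would seem to need a different method.

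A second question is whether Theorems~\ref{myers} and \ref{hopfthm} hold for conjugate points along every flow, and not only along planar and swirl-free ones. Example~\eqref{example} shows that this does not follow from the local criterion. One would have to average the forms $I_x$ restricted to planes, which belong to the short-wave theory of \cite{prestonwkb}, and the linearized flow preserves no obvious finite measure on the space of planes. Finally, it would be interesting to know whether Theorem~\ref{myers} extends to all simply connected domains in $\R^3$. The irrotational flow that rules out general nonconvex domains does not exist there.

\end{document}
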